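\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}{\mathop{\rm av}\nolimits}
\title{Convergence threshold and the exact limit of the Dirac brackets in the Coulomb gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent In this work, the inverse of the Faddeev-Popov operator $M$, which enters the Dirac brackets of the $SU(N)$ Yang-Mills theory in the Coulomb gauge, is determined for the fields of a Gaussian vacuum state in a periodic box. The cutoff $\Lambda$ is removed while the one-loop ghost self-energy tends to a number $\sigma$. It is proved, without any truncation and for every $N\geq2$, that with probability tending to one $M$ is positive and the series for $M^{-1}$ converges if $\sigma<1/2$, whereas both properties fail if $\sigma>1/2$. For the Fock vacuum the threshold is $g^{2}N\log\Lambda=3\pi^{2}$. Below it, the sum of the series tends to $(1-2\sigma)^{-1/2}(-\nabla^{2})^{-1}$ on test functions, and the bracket of the potential with its momentum tends to the transverse delta function.
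\end{abstract}

\section{Introduction}

\noindent Dirac's treatment of constrained systems \cite{Dirac} reduces the canonical quantization of a gauge theory to the inversion of the matrix of its second class constraints. For the Yang-Mills field in the Coulomb gauge, the canonical theory was developed in \cite{Schwinger,HRT,CL}, and the object to be inverted is the Faddeev-Popov operator $M$. Gribov observed that $M$ acquires zero modes at large fields \cite{Gribov}. He proposed to keep only the region $M>0$, and estimated its boundary, the horizon, by requiring the one-loop ghost self-energy to satisfy $\sigma<1$.

\noindent G\"{u}m\"{u}\c{s} and Boz \cite{GB} carried out Dirac's algorithm with the generalized Coulomb conditions and expressed the brackets through $M^{-1}$. They obtained $M^{-1}$ as a formal series of Green's functions, and concluded that the lack of an exact sum makes the method very hard to use. Two questions remain: whether the series converges for the fields which occur in a quantum state, and what its sum is.

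\noindent For an individual field, there are necessary conditions for $M>0$, such as the ellipsoidal bound \cite{DZ}. The horizon function \cite{Zwanziger} has been related to Gribov's condition to all orders \cite{Capri}. Recently, Tedesco put the problem in Birman-Schwinger form and showed that a small $L^{3}$ norm of the field is sufficient for $M>0$ \cite{Tedesco}. This condition does not reach the vacuum fluctuations, whose $L^{3}$ norm is of order $g\Lambda$.

\noindent On the other hand, the series has long been studied in Gaussian vacuum states by keeping only its rainbow diagrams \cite{Swift,SS,FR}. This approximation gives an inverse square root of a logarithm for the ghost dressing function, and a critical coupling. It does not decide whether $M$ is positive, since one rare fluctuation anywhere in the box can produce a negative mode. The Monte Carlo study \cite{MSB} found a sharp onset of negative modes, and its authors expected the rainbow equation to overestimate the critical coupling.

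\noindent In this work, both questions are answered for Gaussian states in the limit where the cutoff is removed. The threshold is $\sigma=1/2$, which is half of Gribov's one-loop value. In this limit the rainbow formula is therefore exact, up to and including the location of its singularity, and it holds for typical individual fields. The square root itself is the one of \cite{Swift,SS}. The new results are the sharp threshold for the full random operator, the convergence of the whole series, its limiting spectral law and the limit of the brackets.

\noindent The method is the elimination of one momentum shell after another. This idea is taken from the theory of diffusion in a critical incompressible random flow \cite{CMOW,ABK}; see also \cite{CHT,YY}. There the drift is skew-symmetric, so that the operator is invertible at any coupling and no threshold exists. A self-adjoint critical problem, the four dimensional Anderson model, was treated for sufficiently small coupling in \cite{DS}. The additional ingredient here is a bound on the rare fluctuations, with an explicit constant which is good enough at every scale up to the threshold.

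\noindent The paper is organized as follows. The brackets are written in terms of a single self-adjoint operator in Section 2. The vacuum states and the result are given in Section 3. A single shell is estimated in Section 4, and the shells are eliminated in Section 5, which completes the proof.

\section{Constraint Analysis and the Dirac Brackets}

\noindent Space is taken to be the torus $(\mathbb{R}/2\pi\mathbb{Z})^{3}$, of volume $V=(2\pi)^{3}$. The coupling is absorbed into the potential,\footnote{Fields take values in $su(N)$, with $X\cdot Y=X^{a}Y^{a}$ and $f^{acd}f^{bcd}=N\delta^{ab}$. If $X$ has the eigenvalues $ix_{k}$, then $|X|^{2}=2\sum x_{k}^{2}$ and $[X,\cdot\,]$ has the eigenvalues $i(x_{k}-x_{l})$. Hence $|[X,Y]|\leq|X||Y|$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^{2}$, and the momenta of a field are the points of its Fourier support.} so that $\mathcal{D}_{i}=\partial_{i}+[A_{i},\cdot\,]$ and $\Pi_{i}=\partial_{0}A_{i}-\mathcal{D}_{i}A_{0}$. The constraints and the gauge conditions of \cite{GB} are equivalent to
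\begin{equation}
\Pi_{0}\approx0,\qquad \mathcal{D}_{i}\Pi_{i}\approx0,\qquad \partial_{i}A_{i}\approx0,\qquad MA_{0}\approx\partial_{i}\Pi_{i},
\label{constraints}
\end{equation}
where $M=-\partial_{i}\mathcal{D}_{i}$. Constant gauge transformations are left unfixed. Accordingly, $M$ acts on functions of zero mean, and $G=(-\nabla^{2})^{-1}$ is defined to vanish on constants.

\noindent Let the Poisson bracket be normalized by $\{\langle u,A\rangle,\langle v,\Pi\rangle\}=\langle u,v\rangle$ for test vector fields $u,v$. The standard Dirac brackets \cite{HRT} are then $\{A_{i},A_{j}\}_{D}=0$ and
\begin{equation}
\{\langle u,A\rangle,\langle v,\Pi\rangle\}_{D}=\langle u,v-\mathcal{D}\omega\rangle,\qquad M\omega=-\partial_{i}v_{i}.
\label{bracket}
\end{equation}
In other words, the shift of $A$ by $v$ is followed by the gauge transformation which restores the Coulomb condition.

\noindent Write $v=v_{L}+v_{T}$ for the decomposition into a gradient and a divergence-free field. For any vector field define
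\begin{equation}
Tv=\nabla G\,[A_{i},v_{i}],
\end{equation}
and let $K$ be the restriction of $T$ to the gradients. For smooth transverse $A$, the operator $K$ is compact and self-adjoint, and
\begin{equation}
Q(\omega)\equiv\langle\nabla\omega,K\nabla\omega\rangle=\int\omega\cdot[A_{i},\partial_{i}\omega],\qquad
\langle\omega,M\omega\rangle=\|\nabla\omega\|^{2}-Q(\omega).
\end{equation}
Thus $M>0$ if and only if $K<1$. Up to a sign, $K$ is unitarily equivalent to the operator of \cite{Tedesco}. For a source $\rho$ of zero mean and $f=\nabla G\rho$, one has
\begin{equation}
\nabla M^{-1}\rho=(1-K)^{-1}f=f+Kf+K^{2}f+\cdots,
\label{series}
\end{equation}
where the last expression is the formal series of \cite{GB}.

\noindent Since $v-\mathcal{D}\omega$ is divergence-free, only $u_{T}$ contributes to (\ref{bracket}). Using also the last constraint in (\ref{constraints}), one obtains
\begin{eqnarray}
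\{\langle u,A\rangle,\langle v,\Pi\rangle\}_{D}&=&\langle u_{T},v_{T}\rangle+\langle Tu_{T},(1-K)^{-1}v_{L}\rangle,\label{b1}\\
\{\langle u,A\rangle,\langle\rho,A_{0}\rangle\}_{D}&=&-\langle Tu_{T},(1-K)^{-2}\nabla G\rho\rangle.\label{b2}
\end{eqnarray}
These brackets depend on $A$ alone. In the Schr\"{o}dinger representation they are multiplication operators, and a state assigns to them a probability distribution. The same is true of the horizon function, which for a divergence-free $u$ of unit norm is
\begin{equation}
H(u)=\langle Tu,(1-K)^{-1}Tu\rangle .
\end{equation}
The horizon condition of \cite{Zwanziger} sets its average over constant $u$ equal to one.

\section{Gaussian Vacuum States and the Threshold}

\noindent Let $A=V^{-1/2}\sum_{q\neq0}\hat{A}(q)e^{iq\cdot x}$ be the real centered Gaussian field with
\begin{equation}
\E\,\hat{A}^{b}_{i}(q)\overline{\hat{A}^{c}_{j}(q')}=\delta_{qq'}\,\delta^{bc}\Big(\delta_{ij}-\frac{q_{i}q_{j}}{|q|^{2}}\Big)\frac{a(|q|)}{2|q|}.
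\label{cov}
\end{equation}
The Fock vacuum has $a=g^{2}$ for $|q|\leq\Lambda$, and $a=0$ beyond. More generally, suppose that $0\leq a\leq\alpha$, where $\alpha$ is nonincreasing on $[1,\infty)$ and vanishes beyond $\Lambda$. Both functions depend on $\Lambda$. Put
\begin{equation}
\varepsilon=\alpha(1),\qquad s(k)=\beta\int_{1}^{k}\alpha(r)\frac{dr}{r},\qquad\beta=\frac{N}{6\pi^{2}} .
\end{equation}
The assumptions are that $N\geq2$ is fixed and that, as $\Lambda\to\infty$,
\begin{equation}
\varepsilon\to0,\qquad s(\infty)\to\sigma\in(0,\infty),\qquad\sum_{q\neq0}\frac{\alpha(|q|)-a(|q|)}{|q|^{3}}\to0 .
\label{hyp}
\end{equation}
The number $s(|p|)$ will be called the height of the momentum $p$. The momentum $p=0$ is given the height zero.

\medskip
\noindent{\bf Theorem.} {\it Under the assumptions (\ref{hyp}), the following limits hold in probability.

\noindent (a) The largest and the smallest eigenvalues of $K$ tend to $\pm\sqrt{2\sigma}$. If $\sigma<1/2$, then $M>0$ and $\sum K^{n}$ converges geometrically in operator norm. If $\sigma>1/2$, then $M$ has a negative eigenvalue and $\sum K^{n}$ diverges. In either case, for some $c>0$ and all large $\Lambda$, the exceptional fields have probability at most $e^{-c/\varepsilon}$.

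\noindent (b) Let $f=\nabla G\rho$ be nonrandom, of unit norm and possibly dependent on $\Lambda$. Suppose that the heights of its momenta tend uniformly to $\tau\in[0,\sigma]$; a fixed trigonometric polynomial has $\tau=0$. Then the spectral measure of $K$ in the vector $f$ tends weakly to the arcsine law
\begin{equation}
\frac{dx}{\pi\sqrt{2(\sigma-\tau)-x^{2}}},\qquad x^{2}<2(\sigma-\tau),
\label{arcsine}
\end{equation}
understood as the unit mass at zero if $\tau=\sigma$. For $\sigma<1/2$,
\begin{eqnarray}
\langle\rho,M^{-1}\rho\rangle&\to&(1-2\sigma+2\tau)^{-1/2},\label{ghost}\\
\langle\rho,M^{-1}(-\nabla^{2})M^{-1}\rho\rangle&\to&(1-2\sigma+2\tau)^{-3/2}.\label{coulomb}
\end{eqnarray}

\noindent (c) Let $\sigma<1/2$, and let $u,v,\rho$ be fixed trigonometric polynomials, with $\rho$ of zero mean. Then
\begin{equation}
\{\langle u,A\rangle,\langle v,\Pi\rangle\}_{D}\to\langle u_{T},v_{T}\rangle,\qquad
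\{\langle u,A\rangle,\langle\rho,A_{0}\rangle\}_{D}\to0 .
\end{equation}
If $u$ is divergence-free and of unit norm, then $H(u)\to1-\sqrt{1-2\sigma}$.}
\medskip

\noindent One notes that the normalization in (b) is $\langle\rho,G\rho\rangle=1$, so that (\ref{ghost}) and (\ref{coulomb}) are the dressing factors of the ghost propagator and of the Coulomb kernel. For $\tau=0$ the individual terms of (\ref{series}) satisfy
\begin{equation}
\langle f,K^{2n}f\rangle\to\binom{2n}{n}\Big(\frac{\sigma}{2}\Big)^{n},\qquad\langle f,K^{2n+1}f\rangle\to0 .
\end{equation}
The case $n=1$ identifies $\sigma$ with Gribov's one-loop self-energy.

\noindent For the Fock vacuum, $\sigma=\lim g^{2}N\log\Lambda/6\pi^{2}$, and the threshold is
\begin{equation}
g^{2}N\log\Lambda=3\pi^{2}.
\end{equation}
It is unchanged if the gluon energy $|q|$ is replaced by $\max(|q|,m_{g})$, as in \cite{MSB}, or by Gribov's $(q^{2}+m_{g}^{4}/q^{2})^{1/2}$, with $m_{g}$ fixed, since (\ref{hyp}) holds with the same $\alpha$. The bare coupling of asymptotic freedom obeys $g^{2}N\log\Lambda\to24\pi^{2}/11$. It gives $\sigma=4/11$, which lies on the convergent side, and the factor (\ref{ghost}) for a fixed source equals $\sqrt{11/3}$.

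\noindent With the same bare coupling, one may also include the anomalous dimension $3/11$ of the equal-time gluon propagator \cite{Schleifenbaum,CWRAS} by choosing
\begin{equation}
a(r)=\alpha(r)=g^{2}\Big(\frac{1+\log\Lambda}{1+\log r}\Big)^{3/11},\qquad r\leq\Lambda .
\label{RG}
\end{equation}
Then $\varepsilon\to0$ and $\sigma=\frac{11}{8}\cdot\frac{4}{11}=\frac12$. This value reflects the known sum rule between the gluon and ghost exponents. By part (a), the largest eigenvalue of $K$ tends to one. Hence the factor by which a typical field of this state must be multiplied to reach the horizon tends to one.

\section{Estimates for a Momentum Shell}

\noindent Multiplying $A$ by a constant which tends to one does not affect the conclusions, so $s(\infty)=\sigma$ is assumed from now on. The letter $C$ denotes constants depending only on $N$ and $\sigma$. The symbol $o(1)$ denotes quantities which tend to zero in probability, uniformly in the test fields of the inequality at hand. The sets of momenta below are nonrandom, but may depend on $\Lambda$.

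\noindent The monotonicity of $\alpha$ gives, for $1\leq k\leq k'<\infty$,
\begin{equation}
\beta\alpha(k')\log\frac{k'}{k}\leq s(k')-s(k)\leq\beta\alpha(k)\log\frac{k'}{k},\qquad\beta\alpha(k)\log k\leq s(k).
\label{mono}
\end{equation}
Moreover, $\sum_{k\leq|q|<k'}|q|^{-3}=4\pi\log(k'/k)+O(1)$. Summation by parts and (\ref{hyp}) therefore yield
\begin{equation}
\frac{N}{3V}\sum_{k\leq|q|<k'}\frac{a(|q|)}{|q|^{3}}=s(k')-s(k)+o(1),
\label{sum}
\end{equation}
uniformly in $k$ and $k'$, and the same holds with $\alpha$ in place of $a$.

\noindent Let $A_{J}$ be the part of $A$ with $|q|\in J$, and let $T_{J},K_{J},Q_{J}$ be constructed from it. For a given $J$, set
\begin{equation}
\psi=GA_{J},\qquad\Phi_{ij}=\partial_{j}\psi_{i},\qquad\phi_{ij}=\Phi_{ji}-\Phi_{ij},
\end{equation}
so that $(A_{J})_{i}=\partial_{j}\phi_{ij}$. The field is a linear function of a finite dimensional standard Gaussian vector $\xi$. For $J\subset[k,\infty)$ and every $\xi$,
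\begin{equation}
\|A_{J}\|_{1/2}^{2}\equiv\sum_{|q|\in J}|q|\,|\hat{A}(q)|^{2}\leq\tfrac12\alpha(k)|\xi|^{2}.
\label{CM}
\end{equation}
In particular, the H\"{o}lder and Sobolev inequalities give
\begin{equation}
\|Tv\|\leq C\|[A_{i},v_{i}]\|_{L^{6/5}}\leq C\|A\|_{L^{3}}\|v\|\leq C\sqrt{\varepsilon}\,|\xi|\,\|v\| .
\label{lip}
\end{equation}

\noindent Three published results will be used. The first is Gaussian concentration \cite{BLM}. If $X_{1},\dots,X_{n}$ are $L$-Lipschitz functions of $\xi$, then ${\rm Var}\,X_{\nu}\leq L^{2}$ and
\begin{equation}
{\rm Prob}\Big(\max_{\nu}|X_{\nu}-\E X_{\nu}|>L\sqrt{2\log n}+t\Big)\leq2e^{-t^{2}/2L^{2}}.
\label{conc}
\end{equation}
A seminorm of $\xi$ is $L$-Lipschitz as soon as it is bounded by $L|\xi|$. The second is the pair of sharp Sobolev inequalities on $\mathbb{R}^{3}$ \cite[Theorems 8.3 and 8.4]{LL},
\begin{equation}
\|\nabla h\|^{2}\geq\tfrac34(2\pi^{2})^{2/3}\|h\|_{L^{6}}^{2},\qquad
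\langle h,\sqrt{-\nabla^{2}}\,h\rangle\geq(2\pi^{2})^{1/3}\|h\|_{L^{3}}^{2}.
\label{sob}
\end{equation}
They extend to vector valued $h$ by Minkowski's inequality. The third is the div-curl estimate
\begin{equation}
\Big|\int b\,(\partial_{i}h\,\partial_{j}h'-\partial_{j}h\,\partial_{i}h')\Big|\leq C\|b\|_{BMO(\square)}\|\nabla h\|\|\nabla h'\|
\label{clms}
\end{equation}
for $h,h'$ supported in a cube $\square$. Here $\|b\|_{BMO(\square)}$ is the supremum, over subcubes, of the root mean square deviation of $b$ from its average. On $\mathbb{R}^{3}$ this follows from \cite{CLMS} and the duality of \cite{FS}. The local form follows by extending $b$ from the cube \cite{Jones}.

\medskip
\noindent{\bf Lemma 1.} {\it Let $J\subset[k,k')$, where $1\leq k<k'\leq\infty$, and let $\mu=s(k')-s(k)$. For all smooth $\omega$,
\begin{equation}
|Q_{J}(\omega)|\leq\Big(\sqrt{3s(k)/N}+C\sqrt{\mu}+o(1)\Big)\big(\|\nabla\omega\|^{2}+Ck^{2}\|\omega\|^{2}\big).
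\label{L1}
\end{equation}
In particular, taking $k=1$ and $k'=\infty$, one has $\|K_{J}\|\leq C+o(1)$ for any $J$.}
\medskip

\noindent{\it Proof.} Choose smooth functions $\chi_{1},\dots,\chi_{n}$ with $n\leq Ck^{3}$, $\sum\chi_{\nu}^{2}=1$ and $\sum|\nabla\chi_{\nu}|^{2}\leq Ck^{2}$, supported in cubes $\square_{\nu}$ of side $\ell=1/k$. Since $\omega\cdot[A_{i},\omega]=0$,
\begin{equation}
Q_{J}(\omega)=\sum_{\nu}Q_{J}(\chi_{\nu}\omega),\qquad\sum_{\nu}\|\nabla(\chi_{\nu}\omega)\|^{2}\leq\|\nabla\omega\|^{2}+Ck^{2}\|\omega\|^{2}.
\end{equation}
It is therefore enough to bound the largest of the seminorms
\[
X_{\nu}=\sup\{|Q_{J}(\omega)|:\ \omega\in C_{c}^{\infty}(\square_{\nu}),\ \|\nabla\omega\|=1\}.
\]

\noindent The first step is to find their Lipschitz constant. Let $(\nabla\omega)^{\perp}$ be the part of $\nabla\omega$ which is orthogonal to $\omega$ in color space, so that $|\nabla\omega|^{2}=|\nabla|\omega||^{2}+|(\nabla\omega)^{\perp}|^{2}$ almost everywhere. Only this part contributes to $[\partial_{i}\omega,\omega]$. As in the usual bounds on zero modes (compare \cite{FL}), the H\"{o}lder inequality and the first inequality of (\ref{sob}), applied to $|\omega|$, give
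\begin{equation}
|Q_{J}(\omega)|\leq\|A_{J}\|_{L^{3}(\square_{\nu})}\|\omega\|_{L^{6}}\|(\nabla\omega)^{\perp}\|
\leq\frac{\|A_{J}\|_{L^{3}(\square_{\nu})}}{\sqrt{3}\,(2\pi^{2})^{1/3}}\,\|\nabla\omega\|^{2}.
\label{det}
\end{equation}
In the last step, $2\|\nabla|\omega|\|\,\|(\nabla\omega)^{\perp}\|\leq\|\nabla\omega\|^{2}$ was used.

\noindent Take a function $0\leq\chi\leq1$ on $\mathbb{R}^{3}$, supported in one period cell, with $\chi=1$ on $\square_{\nu}$ and $|\nabla\chi|\leq1$. A periodic $h$ with momenta $|q|\geq k$ satisfies $\|\chi h\|\leq\|h\|$ and $\|\nabla(\chi h)\|\leq(1+1/k)\|\nabla h\|$. By interpolation,
\[
\langle\chi h,\sqrt{-\nabla^{2}}\,\chi h\rangle\leq(1+1/k)\|h\|_{1/2}^{2}.
\]
Combining this with (\ref{CM}), (\ref{sob}) and (\ref{det}), one finds $X_{\nu}\leq L|\xi|$ with
\begin{equation}
L^{2}=\Big(1+\frac1k\Big)\frac{\alpha(k)}{12\pi^{2}},\qquad
2L^{2}\log n\leq\frac{\alpha(k)\log k}{2\pi^{2}}+C\varepsilon\leq\frac{3s(k)}{N}+C\varepsilon .
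\label{rare}
\end{equation}

\noindent The second step is to bound $\E X_{\nu}$. Integration by parts gives
\[
Q_{J}(\omega)=-\int\phi_{ij}\cdot[\partial_{i}\omega,\partial_{j}\omega].
\]
The components of the commutator are sums of minors of the form appearing in (\ref{clms}). Hence $X_{\nu}\leq C\|\Phi\|_{BMO(\square_{\nu})}$.

\noindent For $l\geq0$, consider the subcubes of $\square_{\nu}$ of side $r=2^{-l}\ell$ whose corners lie on the grid of spacing $r/2$. There are at most $8^{l+1}$ of them. Every subcube of $\square_{\nu}$ is contained in such a cube of comparable size, so these cubes suffice to bound the $BMO$ norm. Let $Y$ be the root mean square deviation of $\Phi$ on one of them. By (\ref{sum}),
\[
\E Y\leq(\E|\Phi(0)|^{2})^{1/2}\leq C\sqrt{\mu}+o(1).
\]

\noindent For $d\geq0$ with $2^{d}k<k'$, let $\Phi_{d}$ and $\xi_{d}$ be the parts of $\Phi$ and $\xi$ with $2^{d}k\leq|q|<2^{d+1}k$, and put $\alpha_{d}=\alpha(2^{d}k)$. From (\ref{CM}) and the Cauchy-Schwarz inequality,
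\[
\|\Phi_{d}\|\leq(2^{d}k)^{-3/2}\sqrt{\alpha_{d}}\,|\xi_{d}|,\qquad\|\nabla\Phi_{d}\|_{L^{\infty}}\leq C\,2^{d}k\sqrt{\alpha_{d}}\,|\xi_{d}| .
\]
Using the first bound for $d\geq l$ and the second for $d<l$, the contribution of $\Phi_{d}$ to $Y$ is at most $C2^{-|d-l|}\sqrt{\alpha_{d}}\,|\xi_{d}|$. Thus $Y$ has a Lipschitz constant $L_{l}$ with $L_{l}^{2}\leq C\sum_{d}4^{-|d-l|}\alpha_{d}$. By (\ref{mono}), $d\alpha_{d}\leq C\mu$, whence $(l+1)\alpha_{d}\leq C\mu+(|d-l|+1)\varepsilon$ and
\[
(l+1)L_{l}^{2}\leq C(\mu+\varepsilon).
\]
The probability that some $Y$, at some level, exceeds its mean by $t\sqrt{\mu+\varepsilon}$ is consequently at most $2\sum_{l}8^{l+1}e^{-t^{2}(l+1)/C}$. Integrating over large $t$ gives $\E X_{\nu}\leq C\sqrt{\mu}+o(1)$, uniformly in $\nu$. Now (\ref{conc}) and (\ref{rare}) prove the lemma, since $L\to0$. \hfill$\blacksquare$

\medskip
\noindent The first term in (\ref{L1}) accounts for the rare fluctuations. It does not become small when the shell is thin. The next lemma shows that it is absent when the shell acts on a slowly varying field.

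\medskip
\noindent{\bf Lemma 2.} {\it Let $J=[k,k')$ and $\mu=s(k')-s(k)$. Suppose that $k_{0}\geq1$ and $k_{0}/k\to0$. For all vector fields $v$ with momenta $|p|\leq k_{0}$,}
\begin{equation}
\|T_{J}v\|^{2}=(\mu+o(1))\|v\|^{2},\qquad\|K_{J}T_{J}v\|\leq(C\mu+o(1))\|v\| .
\label{L2}
\end{equation}

\noindent{\it Proof.} Divide the torus into cubes of side $\ell=2\pi/\lceil\sqrt{k_{0}k}\,\rceil$. Then $\ell k_{0}\to0$ and $\ell k\to\infty$, and the number of cubes is $n\leq(2k)^{3}$. Let $\av_{\square}$ denote the average on a cube, and let $e$ be a fixed constant vector field. Consider the seminorms
\[
(\av_{\square}|\Phi|^{4})^{1/4},\qquad k(\av_{\square}|\psi|^{4})^{1/4},\qquad\Big(\av_{\square}\sum_{j}|[\Phi_{ij},e_{i}]|^{2}\Big)^{1/2}.
\]
By the embedding $H^{3/4}\subset L^{4}$ and (\ref{CM}), their Lipschitz constants obey $L^{2}\leq C(\ell k)^{-3/2}\alpha(k)$, for $|e|\leq2$. By (\ref{mono}), $L^{2}\log(2n)\to0$. They are therefore within $o(1)$ of their means, simultaneously on all the cubes.

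\noindent The first two means are at most $C\sqrt{\mu}+o(1)$, by (\ref{sum}) and the Gaussian formula for fourth moments. The square of the third seminorm has the expectation
\[
\frac{N}{V}\sum_{|q|\in J}\frac{a(|q|)}{2|q|^{3}}\Big(\delta_{ij}-\frac{q_{i}q_{j}}{|q|^{2}}\Big)e_{i}\cdot e_{j}=(\mu+o(1))|e|^{2},
\]
because cubic symmetry replaces the transverse projector by $\frac23\delta_{ij}$. The variance of this seminorm tends to zero. With $F=|\Phi|+k|\psi|$, one thus has, on every cube,
\begin{equation}
(\av_{\square}F^{4})^{1/4}\leq C\sqrt{\mu}+o(1),\qquad\av_{\square}\sum_{j}|[\Phi_{ij},e_{i}]|^{2}=(\mu+o(1))|e|^{2}.
\label{local}
\end{equation}
The second statement holds uniformly in $e$, since a quadratic form in $e$ is determined by finitely many values.

\noindent The rescaled embedding $H^{2}\subset L^{\infty}$ gives $\sum_{\square}\ell^{3}\sup_{\square}|v|^{2}\leq C\|v\|^{2}$ for fields with momenta $|p|\leq k_{0}$. Applying this to $v$ and to its derivatives, one obtains
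\begin{equation}
\|F^{b}\,\nabla^{d}v\|\leq(C\mu^{b/2}+o(1))\,k_{0}^{d}\,\|v\|,\qquad b=1,2,\quad d=0,1,2.
\label{prod}
\end{equation}
In the same way, if $\bar{v}$ equals $\av_{\square}v$ on each cube, then $\|v-\bar{v}\|$ and $\|F(v-\bar{v})\|$ are $o(1)\|v\|$, because $\ell k_{0}\to0$.

\noindent Now introduce the gradient field
\[
w_{j}=\partial_{j}[\psi_{i},v_{i}]=[\Phi_{ij},v_{i}]+[\psi_{i},\partial_{j}v_{i}].
\]
Its last term has norm $o(1)\|v\|$ by (\ref{prod}). Replacing $v$ by $\bar{v}$ in the first term and using (\ref{local}) gives $\|w\|^{2}=(\mu+o(1))\|v\|^{2}$. Furthermore,
\[
T_{J}v-w=\nabla G\big(2[\Phi_{ij},\partial_{j}v_{i}]+[\psi_{i},\nabla^{2}v_{i}]\big).
\]
The expression in parentheses has momenta of length at least $k/2$. Hence (\ref{prod}) gives $\|T_{J}v-w\|=o(1)\|v\|$, which proves the first claim.

\noindent Since $\phi_{ij}$ is antisymmetric and $\partial_{j}w_{i}$ is symmetric, $K_{J}w=\nabla G\,\partial_{j}[\phi_{ij},w_{i}]$. Therefore
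\[
\|K_{J}w\|\leq2\|Fw\|\leq2\|F^{2}v\|+2k^{-1}\|F^{2}\nabla v\|\leq(C\mu+o(1))\|v\| .
\]
Finally, $\|K_{J}(T_{J}v-w)\|=o(1)\|v\|$ by Lemma 1. \hfill$\blacksquare$

\medskip
\noindent{\bf Lemma 3.} {\it If $s(k')-s(k)\geq\eta$ for a fixed $\eta>0$, then $k'/k\to\infty$ and $\|A_{[1,k)}\|_{L^{\infty}}=o(1)\,k'$.}
\medskip

\noindent{\it Proof.} By (\ref{mono}), $\log(k'/k)\geq\eta/(\beta\alpha(k))$. This is at least $\eta/(\beta\varepsilon)$, and also at least $(\eta/\sigma)\log k$. The pointwise variance of $A_{[1,k)}$ is at most $C\varepsilon k^{2}$. For the fixed exponent $b=3\sigma/\eta$, Bernstein's inequality for trigonometric polynomials gives
\[
\E\|A_{[1,k)}\|_{L^{\infty}}\leq Ck^{3/b}\,\E\|A_{[1,k)}\|_{L^{b}}\leq C_{b}\sqrt{\varepsilon}\,k^{1+\eta/\sigma}\leq C_{b}\sqrt{\varepsilon}\,k' .
\]
This proves the lemma. \hfill$\blacksquare$

\section{Inversion of the Constraint Matrix}

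\noindent The operator $K$ is first studied on shells which are separated by gaps. The gaps will be removed afterwards. Fix a small $\delta>0$ and a partition
\[
0=t_{0}<t_{1}<\cdots<t_{m+1}=\sigma,\qquad\delta/2\leq\delta_{j}\equiv t_{j+1}-t_{j}\leq\delta ,
\]
and fix $0<\eta\leq\delta^{2}$. For $t<\sigma$, let $k(t)$ be the solution of $s(k)=t$. The shell $J_{j}$ consists of the momenta with heights in $[t_{j},t_{j+1})$, and $J_{m}$ extends to infinite momentum. The gaps are the sets of heights $[t_{j}-\eta,t_{j}+\eta)$ for $1\leq j\leq m$. Let $I_{j}$ be $J_{j}$ with the gaps removed, and let $P_{j}$ be the projection on the gradients with momenta in $I_{j}$. With $P_{\leq j}=P_{0}+\cdots+P_{j}$ and $P=P_{\leq m}$, define
\[
D_{j}=P_{j}KP_{j},\qquad B_{j}=P_{j}KP_{\leq j-1},\qquad K_{\leq j}=P_{\leq j}KP_{\leq j}.
\]
Each operator is regarded as acting between the ranges of its projections.

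\noindent Only finitely many applications of the lemmas are needed. The estimates below thus hold simultaneously, with probability tending to one as $\Lambda\to\infty$. Their constants do not depend on $\delta$, on $\eta$ or on the partition. The first claim is
\begin{eqnarray}
\|D_{j}\|&\leq&\sqrt{3t_{j}/N}+C\sqrt{\delta},\label{blockD}\\
\|B_{j}^{*}B_{j}-\delta_{j}\|&\leq&C\delta^{3/2},\qquad\|D_{j}B_{j}\|\leq C\delta .\label{blockB}
\end{eqnarray}

\noindent By Lemma 3, momenta whose heights differ by $\eta$ have a ratio which tends to infinity. Momentum conservation then shows that the modes of $A$ above $J_{j}$ do not enter $D_{j}$. For $j\geq1$, the modes below $J_{j}$ contribute at most $\|A_{[1,k(t_{j}))}\|_{L^{\infty}}/k(t_{j}+\eta)=o(1)$ to its norm. Hence
\begin{equation}
D_{j}=P_{j}K_{J_{j}}P_{j}+o(1).
\label{Dj}
\end{equation}
Lemma 1 now gives (\ref{blockD}). Indeed, $k(t_{j})\|\omega\|=o(1)\|\nabla\omega\|$ for $\omega$ with momenta in $I_{j}$ when $j\geq1$. When $j=0$, one uses $s(1)=0$ and $\|\omega\|\leq\|\nabla\omega\|$.

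\noindent Next, let $v$ be any vector field with heights below $t_{j}-\eta$. Momentum conservation gives $P_{j}Tv=P_{j}T_{J_{j}}v$. Let $J_{j}'$ be obtained from $J_{j}$ by removing the heights within $2\eta$ of the cut points $t_{1},\dots,t_{m}$. Then $T_{J_{j}'}v$ has all its momenta in $I_{j}$. Applying Lemma 2 to the removed intervals, of which there are at most two, one finds
\begin{equation}
\|T_{J_{j}}v-P_{j}Tv\|=\|(1-P_{j})(T_{J_{j}}-T_{J_{j}'})v\|\leq(2\sqrt{2\eta}+o(1))\|v\|\leq3\delta\|v\| .
\label{edge}
\end{equation}
Both parts of (\ref{blockB}) follow from (\ref{edge}), Lemma 2 for $J_{j}$, (\ref{Dj}) and $\|K_{J_{j}}\|\leq C$.

\medskip
\noindent The next step is the elimination of the shells. Fix $z>\sqrt{2\sigma}$ and put
\begin{equation}
Z(t)=\sqrt{z^{2}-2\sigma+2t},\qquad c=\frac{z^{2}-2\sigma}{4z}.
\end{equation}
From here on, the constants in $O(\cdot)$ may also depend on $z$. Since $3/N\leq2$,
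\begin{equation}
Z(t)-\sqrt{3t/N}=\frac{Z(t)^{2}-3t/N}{Z(t)+\sqrt{3t/N}}\geq2c,\qquad0\leq t\leq\sigma .
\label{margin}
\end{equation}
This is where the explicit constant of Lemma 1 is needed. The elimination will lower $z$ to $Z(t)$ at the height $t$, and (\ref{margin}) says that $Z(t)$ still exceeds the rare fluctuations at that height.

\noindent Whenever $\zeta\geq\|D_{j}\|+c$, the identity
\[
B_{j}^{*}(\zeta-D_{j})^{-1}B_{j}=\zeta^{-1}B_{j}^{*}B_{j}+\zeta^{-1}B_{j}^{*}(\zeta-D_{j})^{-1}D_{j}B_{j}
\]
and (\ref{blockB}) give
\begin{equation}
\big\|B_{j}^{*}(\zeta-D_{j})^{-1}B_{j}-\delta_{j}/\zeta\big\|\leq C_{1}\delta^{3/2},
\label{schur}
\end{equation}
where $C_{1}$ depends only on $N$, $\sigma$ and $c$. Define two numerical sequences by
\begin{equation}
\zeta_{m}^{\pm}=z,\qquad\zeta_{j-1}^{\pm}=\zeta_{j}^{\pm}-\delta_{j}/\zeta_{j}^{\pm}\pm C_{1}\delta^{3/2}.
\end{equation}
As long as $c\leq\zeta_{j}^{\pm}\leq2z$, one step changes the square by $-2\delta_{j}+O(\delta^{3/2})$. There are at most $2\sigma/\delta$ steps. For small $\delta$, it follows by induction, and then from (\ref{blockD}) and (\ref{margin}), that
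\begin{equation}
\zeta_{j}^{\pm}=Z(t_{j+1})+O(\sqrt{\delta}),\qquad\zeta_{j}^{\pm}\geq\|D_{j}\|+c,\qquad0\leq j\leq m .
\label{zeta}
\end{equation}

\noindent For $v$ in the range of $P_{\leq j}$, let $W_{j}(v)$ be the infimum of $\langle v+w,(z-K)(v+w)\rangle$ over all $w$ in the range of $P-P_{\leq j}$. Then
\begin{equation}
\langle v,(\zeta_{j}^{-}-K)v\rangle\leq W_{j}(v)\leq\langle v,(\zeta_{j}^{+}-K)v\rangle .
\label{W}
\end{equation}
For $j=m$ this is an equality. To pass from $j$ to $j-1$, take $v$ in the range of $P_{\leq j-1}$ and minimize over $w$ in the range of $P_{j}$. One has $W_{j-1}(v)=\inf_{w}W_{j}(v+w)$, while
\[
\min_{w}\langle v+w,(\zeta-K)(v+w)\rangle=\langle v,(\zeta-K)v\rangle-\langle B_{j}v,(\zeta-D_{j})^{-1}B_{j}v\rangle
\]
for $\zeta=\zeta_{j}^{\pm}$. Thus (\ref{schur}) completes the induction.

\noindent At $j=0$, the left hand side of (\ref{W}) is nonnegative by (\ref{zeta}). Consequently $PKP\leq z$. Starting the lower estimate at any other shell gives, in the same way,
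\begin{equation}
K_{\leq j}\leq\zeta_{j}^{-},\qquad0\leq j\leq m .
\label{upper}
\end{equation}
Apply (\ref{upper}) with $z$ replaced by $z'=(z+\sqrt{2\sigma})/2$. Since $\partial Z/\partial z\geq1$, the sequences belonging to $z$ satisfy, for small $\delta$,
\begin{equation}
\zeta_{j}^{\pm}-K_{\leq j}\geq(z-z')/2 .
\label{gap}
\end{equation}

\medskip
\noindent Now let $f$ be a nonrandom vector field of unit norm with momenta in $I_{j}$. Different Fourier modes of $A$ are uncorrelated, so that
\[
\E\|P_{\leq j}Tf\|^{2}\leq C\sum_{p}|\hat{f}(p)|^{2}\sum_{r}\frac{\alpha(|r-p|)}{|r-p|\,|r|^{2}},
\]
where $r\neq0,p$ runs over $I_{0}\cup\dots\cup I_{j}$. The terms with $|r|\leq2|p|$ add up to at most $C\varepsilon$. In the other terms, $q=r-p$ satisfies $|p|<|q|\leq2|r|$ and belongs to $J_{j}$. By (\ref{sum}), they add up to at most $C\delta+o(1)$. Together with (\ref{lip}) and (\ref{conc}), this gives
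\begin{equation}
\|P_{\leq j}Tf\|\leq C\sqrt{\delta}.
\label{Tf}
\end{equation}

\noindent If $f$ is also a gradient, the variational formula for the inverse of a positive operator reads
\[
\langle f,(z-PKP)^{-1}f\rangle=\sup_{v}\big(2\langle f,v\rangle-W_{j}(v)\big).
\]
By (\ref{W}), this lies between the two numbers $\langle f,(\zeta_{j}^{\pm}-K_{\leq j})^{-1}f\rangle$. By (\ref{gap}) and (\ref{Tf}), these equal $1/\zeta_{j}^{\pm}+O(\sqrt{\delta})$. Therefore
\begin{equation}
\langle f,(z-PKP)^{-1}f\rangle=\frac{1}{Z(t_{j+1})}+O(\sqrt{\delta}).
\label{res}
\end{equation}

\medskip
\noindent It remains to remove the gaps. Their contribution need not be small in operator norm, because of the rare fluctuations. However, a given vector cannot have much weight in many disjoint sets of gaps. Fix an integer $n$, and choose $n$ partitions as above whose cut points are all distinct and different from $\tau$. Choose $\eta$ so small that the closures of all the gaps are disjoint and do not contain $\tau$. For each gradient $v$, one of the $n$ projections $P$ then satisfies $\|v-Pv\|^{2}\leq\|v\|^{2}/n$. Since $\|K\|\leq C$, for this projection
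\begin{equation}
\langle v,Kv\rangle\leq\langle Pv,KPv\rangle+\gamma\|v\|^{2},\qquad\gamma=2C/\sqrt{n}.
\label{pig}
\end{equation}
The preceding estimates hold for the $n$ partitions simultaneously, so $K\leq z+\gamma$. Here $z>\sqrt{2\sigma}$ and $n$ are arbitrary, and $-A$ has the same law as $A$. It follows that
\begin{equation}
\|K\|\leq\sqrt{2\sigma}+o(1).
\label{norm}
\end{equation}

\noindent Let $f$ be as in part (b), and take $n$ so large that $z-\gamma>\sqrt{2\sigma}$. For large $\Lambda$, the momenta of $f$ lie in a single $I_{j}$ for each partition. In the formula
\[
\langle f,(z-K)^{-1}f\rangle=\sup_{v}\big(2\langle f,v\rangle-\langle v,(z-K)v\rangle\big),
\]
a lower bound results from restricting $v$ to the range of any $P$. An upper bound results from (\ref{pig}) and $\langle f,v\rangle=\langle f,Pv\rangle$. Thus
\[
\max_{P}\langle f,(z-PKP)^{-1}f\rangle\leq\langle f,(z-K)^{-1}f\rangle\leq\max_{P}\langle f,(z-\gamma-PKP)^{-1}f\rangle .
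\]
Insert (\ref{res}) for $z$ and for $z-\gamma$. Letting first $\Lambda\to\infty$, then $\delta\to0$ and finally $n\to\infty$, one obtains
\begin{equation}
\langle f,(z-K)^{-1}f\rangle\to\frac{1}{\sqrt{z^{2}-2(\sigma-\tau)}},\qquad z>\sqrt{2\sigma}.
\label{stieltjes}
\end{equation}

\noindent The right hand side is the Stieltjes transform of (\ref{arcsine}). For probability measures on a fixed compact interval, convergence of this transform at the rational points to the right of the interval implies weak convergence, by compactness and analytic continuation. This proves (\ref{arcsine}). For $\sigma<1/2$, the bound (\ref{norm}) allows one to integrate the functions $(1-x)^{-1}$ and $(1-x)^{-2}$, which gives (\ref{ghost}) and (\ref{coulomb}). Part (b) is proved.

\noindent For $\tau=0$ the support of (\ref{arcsine}) reaches $\pm\sqrt{2\sigma}$. Together with (\ref{norm}), this gives the limits of the extreme eigenvalues. By (\ref{lip}), these eigenvalues are $C\sqrt{\varepsilon}$-Lipschitz functions of $\xi$. Their means therefore have the same limits, and (\ref{conc}) gives the exponential bound. Since $\|K^{n}\|=\|K\|^{n}$, part (a) follows.

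\medskip
\noindent For part (c), let $u$ be a fixed divergence-free trigonometric polynomial of unit norm. On the orthogonal sum of the gradients and the line $\mathbb{R}u$, define the self-adjoint operator
\[
\tilde{K}(v+xu)=Kv+x\,Tu+\langle Tu,v\rangle u ,
\]
and count $u$ as a member of the lowest shell. Summing the second moment estimate which led to (\ref{Tf}) over all $r$, and using (\ref{lip}) and (\ref{conc}), gives $\|Tu\|\leq C$. Hence $\|\tilde{K}\|\leq C$. The new entry of $D_{0}$ is $P_{0}Tu$, so (\ref{blockD}) is preserved by (\ref{Tf}). The estimates (\ref{blockB}) are preserved because Lemma 2 and (\ref{edge}) hold for arbitrary vector fields.

\noindent The elimination and the removal of the gaps thus apply to $\tilde{K}$ without change. They give (\ref{stieltjes}), with $\tau=0$, for every fixed unit trigonometric polynomial of the enlarged space. Let $f$ be such a polynomial which is a gradient, and put $H_{z}=\langle Tu,(z-K)^{-1}Tu\rangle$. Block inversion and polarization yield
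\begin{eqnarray*}
\langle u,(z-\tilde{K})^{-1}u\rangle&=&\frac{1}{z-H_{z}}\ \to\ \frac{1}{\sqrt{z^{2}-2\sigma}},\\
\langle u,(z-\tilde{K})^{-1}f\rangle&=&\frac{\langle Tu,(z-K)^{-1}f\rangle}{z-H_{z}}\ \to\ 0 .
\end{eqnarray*}
At $z=1$, these are the asserted limits of $H(u)$ and of (\ref{b1}). Finally, the function $\langle Tu,(z-K)^{-1}f\rangle$ tends to zero at every $z$ near $1$, and its second derivative is bounded there by (\ref{norm}). Its first derivative at $z=1$ therefore tends to zero, which is the assertion for (\ref{b2}). This completes the proof of the theorem.

\section{Conclusion}

\noindent The series which appears in Dirac's quantization of the Yang-Mills theory in the Coulomb gauge has been summed for the fields of a Gaussian vacuum, in the limit of an infinite cutoff. Its convergence and the positivity of $M$ have the same threshold, $\sigma=1/2$. Below the threshold, the field dependent terms of the brackets (\ref{b1}) and (\ref{b2}) vanish in the limit. The non-Abelian character survives in the dressing factors (\ref{ghost}) and (\ref{coulomb}), and the limiting horizon function approaches one exactly as the threshold is approached. The Fock vacuum with the asymptotically free coupling lies inside the Gribov region, while the improved state (\ref{RG}) lies asymptotically on its boundary.

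\noindent These statements concern Gaussian states in a box of fixed size, and not the exact interacting vacuum. The limits hold in probability. They are not claimed for expectation values, to which the rare fields near a zero mode of $M$ may contribute. The brackets which contain $\Pi$ explicitly require an operator ordering and have not been treated. At $\sigma=1/2$ the limit of the largest eigenvalue is determined, but the side from which the horizon is approached is left open.

\end{document}
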